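\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url,thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the GNNW upper bound on Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta, Ndiaye, Norin and Wei proved an upper bound on the Ramsey numbers
$R(k,\ell)$, for all $\ell\le k$, which gives $R(k,k)\le 3.8^{k+o(k)}$.
Their proof ends with a computer calculation. We give a short proof of their
theorem that can be checked by hand. It consists of
\begin{itemize}
\item an explicit form of the weighted inductive step used by Chen, Fan and
Wang, which by itself gives $R(k,k)\le (72/5)^{k/2+o(k)}\le 3.795^{k+o(k)}$,
\item one induction on $\ell$, which gives the full off-diagonal bound.
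\end{itemize}
The only earlier estimate on Ramsey numbers that we use is that of Erd\H{o}s
and Szekeres.
\end{abstract}
\maketitle

\section{Introduction}

For positive integers $k$ and $\ell$, the \emph{Ramsey number} $R(k,\ell)$ is
the least $n$ for which no red-blue coloring of the edges of $K_n$ avoids both
a red $K_k$ and a blue $K_\ell$. Ramsey~\cite{R30} showed that these numbers
are finite, and Erd\H{o}s and Szekeres~\cite{ES35} proved that
\begin{equation}\label{e:ES}
R(k,\ell)\le\binom{k+\ell-2}{k-1}\le x^{-k+1}(1-x)^{-\ell+1}
\qquad\text{for all } 0<x<1.
\end{equation}
(The second inequality follows from the binomial theorem.)

Thomason~\cite{T88}, Conlon~\cite{C09} and Sah~\cite{S23} improved the
resulting bound $R(k,k)\le4^k$ by subexponential factors. The base of the
exponent was first lowered by Campos, Griffiths, Morris and
Sahasrabudhe~\cite{CGMS}, and Balister et al.~\cite{Bal} later found a shorter
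proof that works for any number of colors. Gupta, Ndiaye, Norin and
Wei~\cite{GNNW} recast the book algorithm of~\cite{CGMS} as an induction and
obtained the following much stronger estimate.

\begin{restatable}{thm}{Main}\label{t:main}
Let $G(\lambda)=(-0.25\lambda+0.03\lambda^2+0.08\lambda^3)e^{-\lambda}$. Then
$$R(k,\ell)\le e^{G(\ell/k)k+o(k)}\binom{k+\ell}{\ell}$$
for all positive integers $\ell\le k$.
\end{restatable}

Here and below the error term $o(k)$ does not depend on $\ell$. On the
diagonal, Theorem~\ref{t:main} gives $R(k,k)\le(3.7992\ldots)^{k+o(k)}$.

The proof in~\cite{GNNW} needs the big blue steps and the degree
regularization of the book algorithm. It is run twice, with the output of the
first round replacing \eqref{e:ES} in the second, and the resulting
inequalities are certified by interval arithmetic. Computer-assisted arguments
have since lowered the diagonal base to $3.69507$ (Lu and Wang~\cite{LW}) and
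to $3.4451$ (Chen, Fan and Wang~\cite{CFW}). The latter paper also reports
intermediate bounds, beginning with one of Zhao, Booth-Clibborn and Schwahn.

We give a proof of Theorem~\ref{t:main} with no big blue steps, no
regularization, no second round and no machine computation. We do not improve
the best known constant.

The combinatorial ideas come from earlier work. Building cliques with the help
of two sets joined by many red edges is due to~\cite{CGMS}. The form of both of
our inductions, and the language of good candidates, are taken
from~\cite{GNNW}. Our potential is a special case, up to a boundary value of
one parameter, of the \emph{score} of~\cite{CFW}, which is a maximum over
weightings of the vertices. The row and column identities for an optimal
weighting, and the gain from reweighting the second set in a blue step, are
also in~\cite{CFW}, and Lemma~\ref{l:step} below is a weak but explicit
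version of their Claim~2.1. We know the work of Zhao, Booth-Clibborn and
Schwahn only through~\cite{CFW}, and some of these ideas may originate there.

Our contribution is the simplification. We write the potential as an
unconstrained maximum, and the inductive step then amounts to adding two
inequalities given by two explicit weightings. Its outcome has a closed form,
which is strong enough to be combined with \eqref{e:ES} directly.

\vskip 5pt
In Section~\ref{s:dense} we treat colorings with many red edges. This already
gives the diagonal case of Theorem~\ref{t:main} (see Corollary~\ref{c:diag}).
In Section~\ref{s:descent} we pass to arbitrary colorings and prove the
following bound.

\begin{restatable}{thm}{Explicit}\label{t:F}
Let
$F(\lambda)=\lambda\log\left(\frac43+\frac{23}{30\lambda}\right)
+\frac{23}{40}\log\left(1+\frac{40\lambda}{23}\right)$. Then
$$R(k,\ell)\le e^{F(\ell/k)k+o(k)}$$
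for all positive integers $\ell\le k$.
\end{restatable}

Theorem~\ref{t:F} implies Theorem~\ref{t:main} and is slightly stronger. For
example, $e^{F(1)}=3.748\ldots$. The two calculus inequalities that we need
are proved in Appendix~\ref{s:calc}.

\subsection*{AI Disclosure}
This note was written by an AI model. The proof has not been formally verified.

\subsection{Notation}
We write $N_R(v)$ and $N_B(v)$ for the red and blue neighborhoods of a vertex
$v$. Neither contains $v$. Logarithms are natural. We use the inequality
\begin{equation}\label{e:log}
\log\frac1z>\frac{2(1-z)}{1+z}\qquad(0<z<1),
\end{equation}
which is $\log\frac{1+y}{1-y}>2y$ with $y=\frac{1-z}{1+z}$.

\section{Easy bound for dense colorings}\label{s:dense}

Fix a red-blue coloring of a complete graph. A \emph{candidate} is a pair
$(X,Y)$ of sets of vertices. Unlike in~\cite{GNNW}, the sets may overlap or be
empty. The candidate is \emph{$(k,\ell,t)$-good} if there is a red $K_k$ in
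$X\cup Y$, a blue $K_t$ in $X$, or a blue $K_\ell$ in $Y$.

Let $0<p<1$ and $r>1$, and put $s=r/(r-1)$. For vertices $u$ and $y$ let
$A_{uy}=1-p$ if $uy$ is a red edge, and let $A_{uy}=-p$ otherwise (in
particular, if $u=y$). A \emph{weighting} of $(X,Y)$ is an $X\times Y$ matrix
$W$ of the form $W_{uy}=a_ub_y$ with all $a_u,b_y\ge0$. Its \emph{value} is
\begin{equation}\label{e:value}
\sum_{u\in X}\sum_{y\in Y}\bigl(rA_{uy}W_{uy}-(r-1)W_{uy}^{s}\bigr),
\end{equation}
and the \emph{potential} $\Phi(X,Y)$ is the largest value of a weighting.

The function
$$\phi_r(z)=rz-(r-1)z^s\qquad(z\ge0)$$
has maximum $\phi_r(1)=1$ and tends to $-\infty$ as $z\to\infty$. Each term
of \eqref{e:value} is at most $\phi_r(W_{uy})$. The weightings are the
nonnegative matrices of rank at most one, which form a closed set, so the
largest value is attained.

\begin{obs}\label{o:basic}
Let $(X,Y)$ be a candidate.
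\begin{enumerate}
\item $\Phi(X\setminus\{v\},Y)\ge\Phi(X,Y)-|Y|$ for every $v\in X$.
\item If $\delta>0$ and $\sum_{u\in X,\,y\in Y}A_{uy}\ge\delta|X||Y|$, then
$\Phi(X,Y)\ge\delta^r|X||Y|$.
\end{enumerate}
\end{obs}
\begin{proof}
For (1), delete the row $v$ from an optimal weighting. This removes $|Y|$ terms
from \eqref{e:value}, each at most $1$. For (2), take $W_{uy}=\delta^{r-1}$ for
all $u$ and $y$.
\end{proof}

We will set $p=1-\mu$ and show that one can always take either a blue step
that keeps a fraction $\mu$ of the potential, or a red step that keeps
essentially a fraction
$$\rho(\mu)=\frac{(1-\mu)(1-2\mu^2)}{1+\mu}.$$
First we choose $r$.

\begin{lem}\label{l:r}
For every $\delta>0$ there is $r>1$ such that the following holds. If
$\delta\le\mu\le0.51$, $1-\mu\le q\le1$ and $w=1-2\mu^2$, then both
$$q\phi_r(1+\mu)+(1-q)\phi_r(\mu)\qquad\text{and}\qquad q\phi_r(w)/w$$
are greater than $\mu+\rho(\mu)/w$.
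\end{lem}
\begin{proof}
As $r\to\infty$, the function $\phi_r(z)=z-z(r-1)(z^{1/(r-1)}-1)$ converges to
$\phi(z)=z-z\log z$ uniformly on compact subsets of $(0,\infty)$. By
compactness it suffices to prove the two strict inequalities for $\phi$. Let
$p=1-\mu$, and note that
$$\mu+\frac{\rho(\mu)}w=\frac{1+\mu^2}{1+\mu}=1-\frac{\mu p}{1+\mu}.$$
For $0<z<1$, inequality \eqref{e:log} gives
$\phi(z)>\frac{z(3-z)}{1+z}=1-\frac{(1-z)^2}{1+z}$. Hence
$$\frac{q\phi(w)}w>p\,\frac{3-w}{1+w}=\frac{1+\mu^2}{1+\mu},$$
which is the second inequality.

Next, $\phi(1+\mu)\ge1-\mu^2/2$, because $\phi(1)=1$, $\phi'(1)=0$ and
$\phi''\ge-1$ on $[1,\infty)$. As $\mu^2/2<0.15<p^2/(1+\mu)$ and $q\ge p$, we
get
\begin{align*}
1-q\phi(1+\mu)-(1-q)\phi(\mu)
&\le q\,\frac{\mu^2}2+(1-q)\frac{p^2}{1+\mu}
\le p\,\frac{\mu^2}2+\mu\,\frac{p^2}{1+\mu}\\
&=\frac{\mu p}{1+\mu}\left(\frac{\mu(1+\mu)}2+p\right)<\frac{\mu p}{1+\mu},
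\end{align*}
which is the first.
\end{proof}

In the next two lemmas $\delta$, $r$ and $\mu$ are as in Lemma~\ref{l:r}, and
$\Phi$ is defined using this $r$ and $p=1-\mu$.

The following lemma is the heart of the proof. A red step at $v$ can be
expensive only if a disproportionate share of the excess of red edges lies
between $X\cap N_B(v)$ and $Y\cap N_R(v)$. A blue step does not restrict $Y$,
so it can collect this excess by moving weight towards $Y\cap N_R(v)$.

\begin{lem}\label{l:step}
Let $(X,Y)$ be a candidate with $\Phi(X,Y)>0$. Then some $v\in X$ satisfies
$$\Phi(X\cap N_B(v),Y)\ge\mu\,\Phi(X,Y)$$
or
$$\Phi(X\cap N_R(v),Y\cap N_R(v))\ge\rho(\mu)\,\Phi(X,Y)-|Y|.$$
\end{lem}
\begin{proof}
Write $\Phi=\Phi(X,Y)$ and let $W_{uy}=a_ub_y$ be an optimal weighting. For
$S\subseteq X$ and $T\subseteq Y$ let
$$m(S,T)=\sum_{u\in S,\,y\in T}W_{uy}^s,\qquad
D(S,T)=\sum_{u\in S,\,y\in T}A_{uy}W_{uy}-m(S,T).$$
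If the block $S\times T$ of $W$ is multiplied by $z\ge0$, then its
contribution to \eqref{e:value} becomes
\begin{equation}\label{e:block}
\phi_r(z)\,m(S,T)+rz\,D(S,T).
\end{equation}
Scaling a set of rows or a set of columns of $W$ produces another weighting.
So for the blocks $S\times Y$ and $X\times T$ the expression \eqref{e:block}
is largest at $z=1$. Since $\phi_r'(1)=0$, it follows that
\begin{equation}\label{e:zero}
D(S,Y)=D(X,T)=0\qquad\text{for all }S\subseteq X,\ T\subseteq Y.
\end{equation}
In particular, $m(X,Y)=\Phi$. Thus $m/\Phi$ is a probability measure on
$X\times Y$, and it is a product measure because $W_{uy}^s=a_u^sb_y^s$.

We now choose $v$. If $b_y>0$, then $D(X,\{y\})=0$ implies
$\sum_{u\in X}A_{uy}a_u\ge0$. This says that a vertex $v\in X$, chosen with
probability proportional to $a_v$, is joined to $y$ in red with probability at
least $p$. If $b_y=0$, then $m(X,\{y\})=0$. Therefore the expectation of
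$m(X,Y\cap N_R(v))$ is at least $p\Phi$, and we fix $v\in X$ for which this
quantity is at least $p\Phi$. Let
$$X_B=X\cap N_B(v),\qquad X'=X\setminus X_B,\qquad Y'=Y\cap N_R(v),$$
and define $\beta\in[0,1]$, $q\in[p,1]$ and $\theta\in\mathbb R$ by
$$m(X_B,Y)=\beta\Phi,\qquad m(X,Y')=q\Phi,\qquad D(X_B,Y')=\theta\Phi.$$
By \eqref{e:zero} we have $D(X_B,Y\setminus Y')=D(X',Y')=-\theta\Phi$.

Restrict $W$ to $X_B\times Y$, multiply the columns in $Y'$ by $1+\mu$, and
multiply the other columns by $\mu$. By \eqref{e:block},
\begin{equation}\label{e:blue}
\frac{\Phi(X_B,Y)}{\Phi}\ge
\beta\bigl(q\phi_r(1+\mu)+(1-q)\phi_r(\mu)\bigr)+r\theta.
\end{equation}
Next restrict $W$ to $X'\times Y'$ and multiply it by $w=1-2\mu^2$. By
\eqref{e:block} again,
\begin{equation}\label{e:red}
\frac{\Phi(X',Y')}{w\Phi}\ge(1-\beta)\frac{q\phi_r(w)}w-r\theta.
\end{equation}
The sum of the right sides of \eqref{e:blue} and \eqref{e:red} is a convex
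combination of the two quantities in Lemma~\ref{l:r}, and so it exceeds
$\mu+\rho(\mu)/w$. Hence $\Phi(X_B,Y)\ge\mu\Phi$ or
$\Phi(X',Y')\ge\rho(\mu)\Phi$. In the second case we apply
Observation~\ref{o:basic}(1), noting that $X'\setminus\{v\}=X\cap N_R(v)$.
\end{proof}

Iterating Lemma~\ref{l:step} produces the cliques.

\begin{lem}\label{l:good}
Let $0<x\le\rho(\mu)$ and let $k,\ell,t$ be positive integers. Every candidate
$(X,Y)$ with
$$\Phi(X,Y)\ge k\,x^{-k}(1-x)^{-\ell}\mu^{-t}$$
is $(k,\ell,t)$-good.
\end{lem}
\begin{proof}
We use induction on $k+t$. The potential is positive, so $X\ne\emptyset$, which
settles the cases $k=1$ and $t=1$. Let $k,t\ge2$. We may assume that
$|Y|<R(k,\ell)$, and then $|Y|\le x^{-k+1}(1-x)^{-\ell}$ by \eqref{e:ES}. Let
$v$ be given by Lemma~\ref{l:step}.

If the first outcome holds, then $(X\cap N_B(v),Y)$ is $(k,\ell,t-1)$-good by
induction. Together with $v$, a blue $K_{t-1}$ in $X\cap N_B(v)$ forms a blue
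$K_t$ in $X$, so $(X,Y)$ is $(k,\ell,t)$-good. If the second outcome holds,
then
$$\Phi(X\cap N_R(v),Y\cap N_R(v))\ge x\Phi(X,Y)-|Y|
\ge(k-1)x^{-k+1}(1-x)^{-\ell}\mu^{-t},$$
and this candidate is $(k-1,\ell,t)$-good by induction. Together with $v$, a
red $K_{k-1}$ in $N_R(v)$ forms a red $K_k$, so again $(X,Y)$ is
$(k,\ell,t)$-good.
\end{proof}

\begin{thm}\label{t:dense}
For every $\delta>0$ there is $C>0$ such that the following holds for all
$\delta\le\mu\le0.51$, all $0<x\le\rho(\mu)$ and all positive integers $k$ and
$\ell$. If
$$n^2\ge Ck\,x^{-k}\bigl(\mu(1-x)\bigr)^{-\ell},$$
then every red-blue coloring of $K_n$ with average red degree at least
$(1-\mu+\delta)n$ contains a red $K_k$ or a blue $K_\ell$.
\end{thm}
\begin{proof}
Take $r$ from Lemma~\ref{l:r}, let $C=\delta^{-r}$, and let $V$ be the vertex
set. With $p=1-\mu$ we have $\sum_{u,y\in V}A_{uy}\ge\delta n^2$, so
$\Phi(V,V)\ge\delta^rn^2$ by Observation~\ref{o:basic}(2). By
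Lemma~\ref{l:good} the candidate $(V,V)$ is $(k,\ell,\ell)$-good.
\end{proof}

The diagonal case of Theorem~\ref{t:main} needs nothing more.

\begin{cor}\label{c:diag}
$R(k,k)\le(72/5)^{k/2+o(k)}=(3.7947\ldots)^{k+o(k)}$.
\end{cor}
\begin{proof}
Fix a small $\delta>0$. By symmetry we may assume that the average red degree
is at least $(n-1)/2$, which is at least $(\frac12-\delta)n$ for large $n$.
Apply Theorem~\ref{t:dense} with $\mu=\frac12+2\delta$ and $x=\rho(\mu)$. As
$\delta\to0$ we have $x\to\frac16$ and $x\mu(1-x)\to\frac5{72}$.
\end{proof}

\section{Descent to a dense coloring}\label{s:descent}

For general $\ell$ we pass to blue neighborhoods until the red edges are dense
enough for Theorem~\ref{t:dense}. The function $F$ from Theorem~\ref{t:F}
satisfies $F(\lambda)\to0$ as $\lambda\to0$, and
$$F'(\lambda)=\log\left(\frac43+\frac{23}{30\lambda}\right).$$
So $F$ is positive and concave. The blue density at which we can afford to
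descend is
$$\mu(\lambda)=e^{-F'(\lambda)}=\frac{30\lambda}{23+40\lambda},$$
which is increasing and less than $1/2$ on $(0,1]$.

Let $h(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda$. We use the
standard bounds
\begin{equation}\label{e:entropy}
\frac{e^{h(\ell/k)k}}{k+\ell+1}\le\binom{k+\ell}{\ell}\le e^{h(\ell/k)k},
\end{equation}
which hold because $\binom{k+\ell}{\ell}e^{-h(\ell/k)k}$ is the largest term
in the binomial expansion of
$\bigl(\frac k{k+\ell}+\frac\ell{k+\ell}\bigr)^{k+\ell}$. The next lemma,
proved in Appendix~\ref{s:calc}, contains everything else that we need to know
about $F$.

\begin{lem}\label{l:calc}
Let $0<\lambda\le1$ and $\mu=\mu(\lambda)$.
\begin{enumerate}
\item There is $0<x\le\rho(\mu)$ such that
$e^{2F(\lambda)}\ge x^{-1}\bigl(\mu(1-x)\bigr)^{-\lambda}$.
\item $F(\lambda)\le h(\lambda)+G(\lambda)$.
\end{enumerate}
\end{lem}

\Explicit*
\begin{proof}
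Fix $\eps>0$ and choose $\lambda_0\in(0,1)$ with $h(\lambda_0)\le\eps$. Let
$\delta=\frac12(1-e^{-\eps})\mu(\lambda_0)$ and take $C$ from
Theorem~\ref{t:dense}. Let $k$ be so large that $k\ge1/\lambda_0$,
$e^{\eps k}\ge1/\delta$ and $e^{2\eps k}\ge Ck$. We show by induction on
$\ell\le k$ that every coloring of $K_n$ with
$$n\ge n_\ell=\exp\bigl(F(\ell/k)k+\eps(k+\ell)\bigr)$$
contains a red $K_k$ or a blue $K_\ell$. As $\eps$ is arbitrary, this proves
the theorem.

If $\ell\le\lambda_0k$, then $R(k,\ell)\le e^{\eps k}\le n_\ell$ by
\eqref{e:ES} and \eqref{e:entropy}, as $h$ is increasing. So let
$\lambda=\ell/k>\lambda_0$ and $\mu=\mu(\lambda)$, and note that
$\delta\le\mu<1/2$. Concavity gives
$k\bigl(F(\lambda)-F(\lambda-1/k)\bigr)\ge F'(\lambda)$, that is,
$n_{\ell-1}\le e^{-\eps}\mu n_\ell$. If some vertex has at least
$e^{-\eps}\mu n$ blue neighbors, then by induction they contain a red $K_k$ or
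a blue $K_{\ell-1}$, and we are done.

Otherwise every red degree is at least
$$n-1-e^{-\eps}\mu n\ge(1-\mu+2\delta)n-1\ge(1-\mu+\delta)n.$$
With $x$ as in Lemma~\ref{l:calc}(1), we have
$$n^2\ge e^{2\eps k}e^{2F(\lambda)k}\ge
Ck\,x^{-k}\bigl(\mu(1-x)\bigr)^{-\ell},$$
and Theorem~\ref{t:dense} applies.
\end{proof}

\Main*
\begin{proof}
By Lemma~\ref{l:calc}(2) and \eqref{e:entropy},
$$e^{F(\ell/k)k}\le(2k+1)\,e^{G(\ell/k)k}\binom{k+\ell}{\ell},$$
so the bound follows from Theorem~\ref{t:F}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:calc}}\label{s:calc}

\begin{proof}[Proof of (1)]
Let $\tau=30\lambda/23$, so that $0<\tau<4/3$ and $\mu=3\tau/(3+4\tau)$. We
take
$$x=\frac{1}{(1+\frac43\tau)(1+0.72\tau)}.$$
Since
$\rho(\mu)=\frac{(3+\tau)(9+24\tau-2\tau^2)}{(3+7\tau)(3+4\tau)^2}$, clearing
denominators turns $x\le\rho(\mu)$ into
$$18-96\tau+137\tau^2-18\tau^3\ge0,\qquad\text{that is,}\qquad
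2(8\tau-3)^2\ge9\tau^2(2\tau-1).$$
This is clear for $\tau\le1/2$. For $\tau>1/2$ it holds because $9\tau^2\le16$
and $(8\tau-3)^2=(4(2\tau-1)+1)^2\ge16(2\tau-1)$.

Let $z=1/(1+0.72\tau)\in[\frac12,1]$. Then $(1-x)/\mu=\frac43+0.72z$. Also
$F(\lambda)=-\lambda\log\mu+\frac{23}{40}\log(1+\frac43\tau)$. Hence the
quantity $S=2F(\lambda)+\log x+\lambda\log(\mu(1-x))$, which we must show to be
nonnegative, equals
$$S=\tfrac3{20}\log\bigl(1+\tfrac43\tau\bigr)-\log(1+0.72\tau)
+\tfrac{23}{30}\tau\log\bigl(\tfrac43+0.72z\bigr).$$
We have $\frac{23}{30}\log(\frac43+0.72z)\ge0.25+0.3z$ on $[\frac12,1]$.
Indeed, the left side is concave, and at the endpoints the inequality follows
from $\log\frac{127}{75}>0.526$ and $\log\frac{154}{75}>0.719$. Thus
$S\ge S_1(\tau)$, where
$$S_1(\tau)=\tfrac3{20}\log\bigl(1+\tfrac43\tau\bigr)-\log(1+0.72\tau)
+\frac\tau4+\frac{0.3\tau}{1+0.72\tau}.$$
Now $S_1(0)=0$, and for $\tau\ge0$
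\begin{align*}
100\bigl(1+\tfrac43\tau\bigr)(1+0.72\tau)^2S_1'(\tau)
&=3-\tfrac{728}{75}\tau+2.208\tau^2+17.28\tau^3\\
&\ge3-10\tau+17\tau^3\ge0.
\end{align*}
The last step is the AM--GM inequality for $\frac32$, $\frac32$ and
$17\tau^3$, as $27\cdot\frac94\cdot17>10^3$. So $S\ge0$.
\end{proof}

\begin{proof}[Proof of (2)]
Both sides tend to $0$ as $\lambda\to0$, so it suffices to show that
$F'-h'\le G'$. By \eqref{e:log} we have $\log\frac78<-\frac2{15}$, and
therefore $\log y\le\frac87y-1+\log\frac78\le\frac87y-\frac{17}{15}$ for all
$y>0$. This gives
$$F'(\lambda)-h'(\lambda)=\log\frac{23+40\lambda}{30(1+\lambda)}
\le\frac{41\lambda-27}{105(1+\lambda)}.$$
The Taylor coefficients $(41j-27)/j!$ of $e^\lambda(41\lambda-27)$ are positive
for $j\ge4$, and their sum over these $j$ is $14e-30.5<7.6$. Hence
$$105(1+\lambda)e^\lambda\bigl(F'(\lambda)-h'(\lambda)\bigr)
\le-27+14\lambda+27.5\lambda^2+16\lambda^3+7.6\lambda^4.$$
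On the other hand,
$G'(\lambda)=(-0.25+0.31\lambda+0.21\lambda^2-0.08\lambda^3)e^{-\lambda}$, so
$$105(1+\lambda)e^\lambda G'(\lambda)
=-26.25+6.3\lambda+54.6\lambda^2+13.65\lambda^3-8.4\lambda^4.$$
Subtracting, and using $\lambda^3\le\lambda^2$, we see that it remains to check
$$0.75-7.7\lambda+24.75\lambda^2-16\lambda^4\ge0.$$
For $\lambda\le1/2$ the left side is at least
$0.75-7.7\lambda+20.75\lambda^2$, which has negative discriminant. On
$[\frac12,1]$ the concave function $24.75\lambda-16\lambda^3$ exceeds $7.7$ at
both endpoints, and hence throughout.
\end{proof}

\end{document}
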